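# A linear collision-resistant one-way function on the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barmpalias and Zhang proved that there is a total computable one-way function on the reals that is collision-resistant and has uncountable fibres. We give a short, self-contained proof. Our function is linear over $\mathbb F_2$, and both hardness properties are read off from one equation for its kernel. The same proof gives their version for an arbitrary noncomputable c.e. degree, under a weaker randomness hypothesis.

## 1. The theorem

A *real* is an element of $2^\omega$, and $\mu$ is the uniform measure. *Random* means Martin-Löf random. Let $f:2^\omega\to2^\omega$ be total computable. The following definitions are Levin's, as given in [1].

- A *probabilistic inversion* of $f$ is a partial map $g$ with $\mu\{y\oplus r: f(g(y\oplus r))=y\}>0$.
- $f$ is *one-way* if it maps random reals to random reals and has no partial computable probabilistic inversion.
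- Reals $x\ne z$ are *siblings* if $f(x)=f(z)$.
- $f$ is *collision-resistant* if the oracles that compute a pair of siblings form a null set.

### Previous results

Barmpalias and Zhang [2] constructed a total one-way surjection, which outputs a selection of its input bits. It is not collision-resistant. Gács independently constructed a partial function that is one-way in a different sense (see [3]). Selecting bits along a hypersimple set excludes only siblings that differ in infinitely many places [1, 7].

Levin asked whether full collision-resistance is possible. The answer is the main theorem of [1].

**Theorem 1** (Barmpalias–Zhang [1, Theorem 4.2]). *There is a total computable, randomness-preserving, one-way, collision-resistant surjection $f:2^\omega\to2^\omega$ with every fibre $f^{-1}(y)$ uncountable. Moreover, no random $w\not\ge_T\emptyset'$ computes a probabilistic inversion of $f$ or a pair of siblings.*

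The proof in [1] is the only one I know of. It gets one-wayness by turning an inverter into a bit predictor and analysing its oracle use. It gets collision-resistance by quoting the theorem of Stephan [10] and Levin [6] that a random real of PA degree computes $\emptyset'$. A second construction [1, Theorem 4.4] replaces $\emptyset'$ by any noncomputable c.e. set $A$, but only for oracles $w$ that avoid all null $\Sigma^0_3(A)$ classes.

### What is new

We give a simpler proof, which needs no predictors, no analysis of the inverter's computation, and no quoted theorem on PA degrees. It establishes the following statement.

**Theorem 2.** *For every noncomputable c.e. set $A$ there is a total computable $\mathbb F_2$-linear map $f:2^\omega\to2^\omega$ such that:*

- **(a)** *$f$ preserves measure and randomness, and $f^{-1}(y)$ is uncountable for every real $y$;*
- **(b)** *every oracle that computes a probabilistic inversion of $f$ computes $A$;*
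- **(c)** *every random oracle that computes a pair of siblings computes $A$;*
- **(d)** *$A$ computes a right inverse of $f$ and a pair of siblings.*

Apart from the proof, the new points are linearity and clause (c) for arbitrary $A$.

We use one classical fact [5, 9], which [1] also relies on.

**Fact (majority vote).** *If $B\le_T w\oplus u$ for a set of $u$ of positive measure, then $B\le_T w$.*

*Proof.* A single machine computes $B$ from $w\oplus u$ for a set of $u$ of positive measure. By Lebesgue density it does so for more than half of the $u$ in some cylinder. Given $n$, use $w$ to search for a bit that the machine outputs on input $n$ for more than half of that cylinder. The search ends, and the bit is $B(n)$. ∎

*Theorem 2 implies Theorem 1.* Take $A=\emptyset'$. By (a) and (b), $f$ is a one-way surjection with uncountable fibres. By (c), an oracle that computes siblings is nonrandom or computes $A$. Both classes are null, the second by the Fact, so $f$ is collision-resistant. The last sentence of Theorem 1 follows from (b) and (c). ∎

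## 2. Proof of Theorem 2

### The function

Add reals bitwise modulo 2, and write $0$ for the all-zero real. Put $\langle n,m\rangle=2^n(2m+1)$. This is a bijection from $\mathbb N^2$ onto the positive integers, and $\langle n,m\rangle>m$. The *$n$-th column* of $x$ is the real $x^{[n]}$ given by $x^{[n]}(m)=x(\langle n,m\rangle)$.

Let $\psi$ be a partial computable $\{0,1\}$-valued function with infinite domain $D\neq\mathbb N$. We choose it in Step 4. Let $a_0,a_1,\dots$ enumerate $D$ computably without repetition, and define

$$
f(x)=\bigoplus_{i\in\mathbb N}\bigl(x^{[a_i]}+\psi(a_i)\,x\bigr). \tag{1}
$$

Here the join places bit $m$ of its $i$-th component at position $\langle i,m\rangle-1$.

The map $f$ is total computable and linear. Hence $f(x)=f(z)$ if and only if the difference $d=x+z$ satisfies

$$
d^{[n]}=\psi(n)\,d\qquad\text{for all } n\in D. \tag{2}
$$

### Step 1. Up to a change of coordinates, $f$ is a projection

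Let $T(x)$ be the real obtained from $x$ by replacing column $n$ with $x^{[n]}+\psi(n)x$ for every $n\in D$. Since $\langle n,m\rangle>m$, each bit is either left alone or has an earlier bit of $x$ added to it. So the first $\ell$ bits of $x$ and of $T(x)$ determine each other, and $T$ permutes the cylinders of each length $\ell$. Thus $T$ is a measure-preserving bijection.

Now $f(x)$ lists the columns of $T(x)$ with index in $D$, and the other columns of $T(x)$ are those of $x$. There are three consequences.

1. Prescribing $f(x)=y$ fixes the columns of $T(x)$ with index in $D$ and leaves the others free. As $D\ne\mathbb N$, every fibre is uncountable.
2. If $x$ is uniformly distributed, the columns of $T(x)$ are independent and uniform. So **$f(x)$ is uniform, and for $n\notin D$ the column $x^{[n]}$ is uniform and independent of $f(x)$.**
3. Since $f$ is computable and preserves measure, the preimage of a Martin-Löf test is a Martin-Löf test. So $f$ preserves randomness.

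### Step 2. Siblings compute a total extension of $\psi$

Let $x,z$ be siblings, let $d=x+z$, and fix $m$ with $d(m)=1$. By (2), the total function $n\mapsto d^{[n]}(m)$ extends $\psi$.

### Step 3. An inverter computes $B=\{n\in D:\psi(n)=0\}$

Suppose $w$ computes a probabilistic inversion $g$. Choose $x$ and $r$ independently and uniformly, and put

$$
z=g(f(x)\oplus r),\qquad d=x+z .
$$

Let $E$ be the event that $z$ is defined and $f(z)=f(x)$. It has positive probability, because $f(x)\oplus r$ is uniform.

For $n\notin D$, the column $x^{[n]}$ is uniform and independent of the pair $(f(x),r)$, which determines $z$. So the probability that $z$ is defined and $z^{[n]}=x^{[n]}$ is zero. Hence, almost surely on $E$:

- $d^{[n]}\neq0$ for all $n\notin D$, and in particular $d\ne0$;
- $d^{[n]}=d\neq0$ whenever $\psi(n)=1$, by (2);
- $d^{[n]}=0$ whenever $\psi(n)=0$, by (2).

That is,

$$
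B=\{n: d^{[n]}=0\}.
$$

So the complement of $B$ is c.e. in $d$. Since $B$ is itself c.e., we get $B\le_T d\le_T w\oplus x\oplus r$. This holds with positive probability, so $B\le_T w$ by the Fact.

### Step 4. Choosing $\psi$

**Lemma.** *There is a $\psi$ as above, with $D\le_T A\le_T B$, such that every random real that computes a total extension of $\psi$ computes $A$.*

*Proof.* Split $\mathbb N$ into consecutive intervals $I_n$ of length $n+1$. Let $\Phi$ be a universal oracle machine, so that $\Phi^{0^e1v}=\Phi_e^v$ for all $e$ and $v$. Fix a computable enumeration of $A$.

When $n$ enters $A$, say at stage $s$, we define $\psi$ on $I_n$ to be a pattern that few oracles have produced so far. For $\tau\in\{0,1\}^{I_n}$ let

$$
U_\tau=\{u:\ \Phi^u(k)\text{ halts within $s$ steps with value }\tau(k),\text{ for all }k\in I_n\}.
$$

These are disjoint clopen sets, which we can compute. There are $2^n$ patterns $\tau$ beginning with $0$, so one of them has $\mu(U_\tau)\le2^{-n}$. Take the first such $\tau$, and set $\psi{\restriction}I_n=\tau$ and $V_n=U_\tau$. If $n\notin A$, then $\psi$ stays undefined on $I_n$ and $V_n=\emptyset$.

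The domain $D=\bigcup_{n\in A}I_n$ is infinite, coinfinite and computable from $A$. Also $A\le_T B$, since $n\in A$ if and only if $\min I_n\in B$. The sets $\bigcup_{n>j}V_n$, for $j\in\mathbb N$, form a Martin-Löf test. So a random real lies in only finitely many $V_n$.

Suppose $w$ is random and $\Phi_e^w$ is a total extension of $\psi$. Then $u=0^e1w$ is random too. Let $t(n)$ be the largest running time of $\Phi^u(k)$ for $k\in I_n$, so that $t\le_T w$. If $n$ enters $A$ at a stage $s\ge t(n)$, then $u\in V_n$. This happens for only finitely many $n$. For all other $n$, we have $n\in A$ if and only if $n$ enters $A$ before stage $t(n)$. Thus $A\le_T w$. ∎

### Conclusion

Use this $\psi$ in (1). Step 1 gives (a). Step 3 and $A\le_T B$ give (b). Step 2 and the Lemma give (c).

For (d), note that $A$ computes $D$, and hence computes $T^{-1}$ bit by bit. To invert $f$ on $y$, put the $i$-th component of $y$ in column $a_i$ for each $i$, put zeros elsewhere, and apply $T^{-1}$. The reals $0$ and $T^{-1}(1000\cdots)$ are $A$-computable siblings. This proves Theorem 2. ∎

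## 3. Comparison and credit

**What has been removed.** In [1], one-wayness occupies §3.2. That argument introduces partial predictors and builds a nested test showing that predictable reals are not random. It then extracts a predictor from a string representation of the inverter and uses relativized randomness to bound the inverter's output length. Step 3 replaces all of this by one observation: a uniformly chosen real cannot be guessed from independent data. Linearity and infinite columns are what make this observation sufficient.

Step 4 proves what [1] obtains by citation. A reader willing to quote the Stephan–Levin theorem, as [1] does, can skip it. Take $\psi(n)=\varphi_n(n)$, where $(\varphi_n)$ is the standard list of partial computable $\{0,1\}$-valued functions. Then $B\equiv_T\emptyset'$, the $\{0,1\}$-valued total extensions of $\psi$ have PA degree, and Steps 1–3 already prove Theorem 1.

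**The second construction of [1] is no longer needed.** A real that avoids all null $\Sigma^0_3(A)$ classes is random and does not compute $A$. So Theorem 2 contains [1, Theorem 4.4]. The proof given there quotes two further results: the existence of computably inseparable pairs in every noncomputable c.e. degree, and the Jockusch–Soare theorem that their separating classes are negligible. We use neither. We do not reprove the results of [1] on general hash-shuffles or on partial injections, which Theorem 1 does not require.

**The function is as local as possible.** Each output bit of (1) is one input bit or the sum of two. This cannot be improved. If each output bit of a map depends on at most one input bit, then either the map is injective, or it ignores some input bit and so has computable siblings.

**Borrowed ideas.**

- The map (1) is a hash-shuffle in the sense of [1], with a linear hash. Step 2 is a linear form of their idea of coding a partial predicate into the difference of two siblings.
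- Running an inverter on the image of one's own random input is the standard cryptographic way to find a collision (see [8]). Levin [7] briefly indicates a statistical reason why bit selection is one-way, and Step 3 is in a similar spirit. Its point is that the collision found almost surely computes $B$.
- Step 4 adapts the technique of Stephan [10] and Levin [6] (see also [4]) of defining a partial function against most oracles. It is short here because we are free to design $\psi$.
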